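\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\Spec}{\operatorname{Spec}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Domestic derived categories and derived categories of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-dimensional algebras over an algebraically closed field whose bounded derived category is domestic or of polynomial growth. Up to derived equivalence they are the derived discrete algebras, the tame hereditary algebras and, for polynomial growth, the tubular canonical algebras. No assumption is made on the quiver or the global dimension. Every other derived tame algebra has homogeneous Auslander-Reiten components containing complexes of arbitrarily large width.
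\end{abstract}

\section{Introduction}
Let $A$ be an indecomposable finite-dimensional algebra over an algebraically closed field, with bounded derived category $D^b(A)$. We study how the Auslander-Reiten components of $D^b(A)$ govern its representation type. Scherotzke showed in \cite{S} that $D^b(A)$ has finite type if and only if it has a bounded stable component, and that $A$ is then derived equivalent to a Dynkin quiver. The next class, in which there are no one-parameter families of indecomposable complexes, consists of the derived discrete algebras. These were determined by Vossieck \cite{V}.

In the classical theory the two classes that follow are the domestic algebras and the algebras of polynomial growth. We determine both classes for derived categories.

To our knowledge, this has been done before only under additional hypotheses. Assem and Skowro\'nski \cite{AS} treat the algebras whose repetitive algebra is tame and locally support-finite, and Nehring and Skowro\'nski \cite{NS} treat trivial extensions of simply connected algebras. The derived tame algebras are known among tree algebras \cite{Br, Ge} and among algebras with at most two simple modules \cite{BDF}, and the complexes over gentle algebras are described in \cite{BM}. Our arguments use neither coverings nor a presentation of $A$ by quiver and relations.

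\smallskip

The second section recalls the facts we need on families of homogeneous tubes. The third section gives two ways of producing indecomposable complexes. In the fourth section we show that a derived tame algebra which is neither derived discrete nor piecewise hereditary has a family of tubes that are not orthogonal to each other. In the fifth section we show that one such family forces more than polynomially many others.

\smallskip

As a result, for a derived tame algebra $A$ that is not derived discrete, the following are equivalent:

1) $A$ is derived equivalent to a hereditary algebra of Euclidean type or to a tubular canonical algebra;

2) $D^b(A)$ has polynomial growth;

3) The indecomposable perfect complexes $X$ with $\tau X\cong X$ have bounded width;

4) These complexes satisfy $\Hom(X,X[j])=0$ for all $j<0$.

In particular $D^b(A)$ is domestic if and only if $A$ is derived discrete or derived equivalent to a Euclidean quiver. The equivalence of 1) and 3) sharpens, for tame algebras, the theorem of Happel and Zacharia \cite{HZ}, which asks for a bound on the width of all indecomposable perfect complexes. We do not classify the derived tame algebras of non-polynomial growth.

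\smallskip

Three earlier ideas enter the proofs. The construction in \ref{extension} is a variant of universal extensions and of the twists of Seidel and Thomas \cite{ST}. The idea of shortening a path to obtain a wide complex comes from \cite{HZ}. The family built in the fourth section imitates the band modules of Gelfand and Ponomarev \cite{GP} over $k[x,y]/(xy)$. We were also guided by the surface model of gentle algebras \cite{OPS}, but we do not use it.

\section{Preliminaries and Notation}
Throughout, $k$ is algebraically closed and $A$ is an indecomposable finite-dimensional $k$-algebra. We write $\T\subset D^b(A)$ for the homotopy category of bounded complexes of finitely generated projective modules, and $\Hom^j(X,Y):=\Hom(X,Y[j])$. Each $X\in\T$ has a representative without contractible summands, unique up to isomorphism. The \emph{length} $l(X)$ is the total number of indecomposable summands of its terms; this is the function $l_p$ of \cite{S}. The \emph{width} of $X$ is the distance between the first and the last non-zero term. For a triangle $X\to Y\to Z\to X[1]$ we have $l(Y)\le l(X)+l(Z)$.

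The Harada-Sai lemma takes the following form.

\begin{lemma}\cite[4.7]{S}\label{HS}
For every $d$ there is an $N$ such that any composite of $N$ non-isomorphisms between indecomposable objects of $\T$ of length at most $d$ is zero.
\end{lemma}

Let $\nu$ be the derived Nakayama functor and $\tau=\nu[-1]$. We call $L\in\T$ \emph{homogeneous} if $\tau L\cong L$. Happel's duality between $\Hom(X,Y)$ and $\Hom(Y,\nu X)$ specializes as follows.

\begin{lemma}\cite{H1,H2}\label{duality}
Let $L$ be homogeneous and $Y\in \T$. Composition, followed by a suitable linear form on $\Hom(L[-1],L)$, is a perfect pairing between $\Hom(L[-1],Y)$ and $\Hom(Y,L)$.
\end{lemma}

A \emph{family} is a bounded complex $\G$ of $A\otimes R$-modules with terms $Q^i\otimes R$. Here the $Q^i$ are finitely generated projective $A$-modules and $R$ is the ring of regular functions on a non-empty open subset $U$ of the affine line. We put $K:=k(t)$ and, for $\lambda\in U$,
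\[ G_{\lambda,r}:=\G\otimes_R R/(t-\lambda)^r,\qquad G_\lambda:=G_{\lambda,1}.\]
The $G_\lambda$ are the \emph{fibres} of $\G$. ``Almost all'' means all but finitely many.

\begin{defi}
Let $\mu_A(d)$ be the least number of families such that, up to shift and isomorphism, almost all indecomposable objects of $\T$ of length at most $d$ are fibres of these families. The algebra $A$ is derived tame if $\mu_A(d)$ is finite for all $d$. The category $D^b(A)$ has polynomial growth if $\mu_A(d)$ is bounded by a polynomial in $d$. It is domestic if there are finitely many families such that, for each $d$, almost all these objects are of the form $G_{\lambda,r}$.
\end{defi}

This notion of tameness agrees with the one defined through the dimensions of the cohomology, see \cite{BD,Ba}. Domestic implies polynomial growth. Moreover $\mu_A=0$ if and only if $A$ is derived discrete. Indeed, an object of $D^b(A)$ is determined by a long enough truncation of its minimal projective resolution, and the terms of that truncation are bounded in terms of the dimensions of the cohomology.

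\begin{defi}
A family $\G$ is a family of tubes if its cohomology is free over $R$, the $G_{\lambda,r}$ are indecomposable and pairwise non-isomorphic, and $\G\otimes_R-$ takes the almost split sequences of finite length $R$-modules to Auslander-Reiten triangles
\[G_{\lambda,r}\to G_{\lambda,r+1}\oplus G_{\lambda,r-1}\to G_{\lambda,r}\to G_{\lambda,r}[1].\]
\end{defi}

Thus the $G_{\lambda,r}$ are homogeneous, and for fixed $\lambda$ they form a component $\Z[A_\infty]/\langle\tau\rangle$. Tameness enters our constructions only through the next result. It is Crawley-Boevey's theorem on tame algebras \cite{CB1,CB2}, which Bautista carried over to complexes; see also \cite{GK}.

\begin{theo}\cite{Ba}\label{tubes}
Let $A$ be derived tame. For every $d$ there are finitely many families of tubes such that, up to shift and isomorphism, almost all indecomposable objects of $\T$ of length at most $d$ are of the form $G_{\lambda,r}$ for one of them.
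\end{theo}

Fix a family of tubes $\G$. For $X\in\T$ let $V(X)$ be the complex of $A$-homomorphisms from $X$ to $\G$. This defines a contravariant exact functor from $\T$ to perfect complexes of $R$-modules, and
\[\Hom^j(X,G_{\lambda,r})=H^j\bigl(V(X)\otimes_R R/(t-\lambda)^r\bigr).\]
We set $\rho^j(X):=H^jV(X)\otimes_RK$. Since $R$ is a principal ideal domain, $V(X)$ is the direct sum of its shifted cohomology modules.

\begin{lemma}\label{torsion}
(1) The multiplicity of $R/(t-\lambda)^r$ as a direct summand of $H^{j+1}V(X)$ equals the multiplicity of $G_{\lambda,r}[j]$ as a direct summand of $X$.

(2) There are integers $h^j=h^{1-j}$ with $\dim_K\rho^j(G_{\lambda,r})=rh^j$ for all $\lambda$ and $r$. The dimension of $\Hom^j(G_\lambda,G_\kappa)$ is $h^j+1$ if $\lambda=\kappa$ and $j\in\{0,1\}$, and it is $h^j$ otherwise.
\end{lemma}
\begin{proof}
Consider the connecting map $\Hom^j(X,G_{\lambda,r})\to\Hom^{j+1}(X,G_{\lambda,r})$. Computed from the almost split sequence of $R$-modules, its rank is the first multiplicity in (1). Computed from the Auslander-Reiten triangle, its rank is the second.

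Let $\lambda\ne\kappa$. By (1) and \ref{duality},
\[\dim\rho^j(G_{\lambda,r})=\dim\Hom^j(G_{\lambda,r},G_\kappa)=\dim\Hom^{1-j}(G_\kappa,G_{\lambda,r})=r\dim\rho^{1-j}(G_\kappa).\]
So $h^j:=\dim\rho^j(G_\lambda)$ is independent of $\lambda$, and $h^j=h^{1-j}$. The torsion of $H^*V(G_\lambda)$ is one copy of $R/(t-\lambda)$ in degree $1$, which gives the last statement.
\end{proof}

We call $\G$ \emph{orthogonal} if all $h^j$ vanish. Otherwise we write $n(\G)$ for the largest $n$ with $h^n\neq0$. Then $n\ge1$, $h^{1-n}\ne0$, and $h^j=0$ outside the interval $[1-n,n]$.

\section{Triangles and paths}
This section does not use tameness. Let $\cL$ be a finite set of indecomposable homogeneous objects. For $X\in\T$ choose a minimal right approximation $u$ of $X$ by direct sums of objects of $\cL[-1]$, and form the triangle
\[L[-1]\stackrel{u}{\to}X\stackrel{i}{\to}X^+\stackrel{p}{\to}L.\]
We call $X^+$ the \emph{extension of $X$ by $\cL$}.

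\begin{lemma}\label{extension}
Let $X$ and $Y$ be indecomposable and not isomorphic to objects of $\cL[-1]$. Then $X^+$ is indecomposable, and $X^+\cong Y^+$ implies $X\cong Y$.
\end{lemma}
\begin{proof}
Let $h:X^+\to Y^+$ be any map. The map $p_Yhi_X$ vanishes on $u_X$. Hence it vanishes on every map from an object of $\cL[-1]$ to $X$, and it is zero by \ref{duality}. So $hi_X=i_Yh_0$ for some $h_0:X\to Y$. Also $i_X\ne0$, because $u_X$ is not a retraction. If $h$ has an inverse $h'$, then $i_X(1-h_0'h_0)=0$. As $\End(X)$ is local, $h_0'h_0$ is invertible, and so $X\cong Y$.

Now let $e\in\End(X^+)$ be idempotent, with $ei=ie_0$. Replacing $e$ by $1-e$ if necessary, we may assume that $1-e_0$ is invertible. From $ei(1-e_0)=e(1-e)i=0$ we get $ei=0$, so $e$ factors through $p$. Therefore $p$ maps the summand $eX^+$ isomorphically onto a direct summand of $L$, and $u[1]$ vanishes on this summand. Since $u$ is minimal, $e=0$.
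\end{proof}

The next lemma will be used to shorten paths.

\begin{lemma}\label{shorten}
Let $X,W\in\T$. Let $\cA$ be the class of indecomposable $M$ with $\Hom(X[m],M)\neq0$ for some $m\ge0$. Let $\cB$ be the class of indecomposable $M$ with $\Hom(M[m],W)\ne0$ for some $m\ge0$. If $\cA$ and $\cB$ are disjoint, then $\Hom(\cA,\cB)=0$.
\end{lemma}
\begin{proof}
Suppose not. Choose a non-zero map $g:Y\to Z$ with $Y\in\cA$, $Z\in\cB$ and $l(Y)+l(Z)$ minimal, and complete it to a triangle $Y\stackrel{g}\to Z\stackrel{a}\to C\stackrel{b}\to Y[1]$. We note:

$(*)$ No retraction from $C$ onto a non-zero object vanishes on $a$, and $b$ vanishes on no section from a non-zero object into $C$.

Indeed, such a retraction would factor through $b$. As $Y$ is indecomposable, $b$ would be a retraction and $g$ would be zero. The second statement is dual.

Write $C=C'\oplus C''$, where $C'$ is the sum of the indecomposable summands lying in $\cA$. Let $a':Z\to C'$ and $b'':C''\to Y[1]$ be the components of $a$ and $b$. The octahedral axiom gives triangles
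\[C'[-1]\to D\to Z\stackrel{a'}\to C',\qquad Y\to D\to C''\stackrel{b''}\to Y[1]\]
in which the composite $Y\to D\to Z$ is $g$. Adding the two resulting estimates for $l(D)$ gives
\[2l(D)\le l(C)+l(Y)+l(Z)\le 2\bigl(l(Y)+l(Z)\bigr).\]

Let $D_0$ be an indecomposable summand of $D$. If $D_0\to Z$ were zero, then $C'[-1]\to D_0$ would be a retraction vanishing on $a'[-1]$. If $Y\to D_0$ were zero, then $D_0\to C''$ would be a section on which $b''$ vanishes. By $(*)$, both maps are therefore non-zero.

A non-zero map $X[m]\to Y$ with $m\ge0$ does not factor through $C''[-1]$, so $D$ has a summand $D'\in\cA$. A non-zero map $Z[m]\to W$ with $m\geq0$ does not factor through $C'[m]$, so $D$ has a summand $D''\in\cB$. By minimality $l(D')\ge l(Y)$ and $l(D'')\ge l(Z)$. Hence both are equalities and $D=D'\oplus D''$.

The map $\alpha:Y\to D'$ is not an isomorphism. Otherwise $b''=0$, so $C''=0$ by $(*)$, and $D\cong Y$ would be indecomposable. In the same way $\beta:D''\to Z$ is not an isomorphism. Thus $g=g'\alpha+\beta g''$, where $g':D'\to Z$ and $g'':Y\to D''$ satisfy the same minimality condition as $g$. By iteration, $g$ is a sum of composites of arbitrarily many non-isomorphisms between indecomposable objects of length at most $l(Y)+l(Z)$. This contradicts \ref{HS}.
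\end{proof}

A \emph{path} is a sequence of indecomposable objects $X_0,\dots,X_t$ such that, for each $i$, either $\Hom(X_{i-1},X_i)\ne0$ or $X_i=X_{i-1}[1]$. Chen and Ringel \cite{CR} prove that an indecomposable algebraic Krull-Schmidt triangulated category is the bounded derived category of a hereditary abelian category as soon as it has one indecomposable object $G$ with no path from $G[1]$ to $G$. Recall that $A$ is \emph{piecewise hereditary} if $D^b(A)$ is a category of this form.

\begin{cor}\label{wide}
Suppose that $A$ is not piecewise hereditary, and let $G\in\T$ be indecomposable. Then there are $m\ge1$ and an indecomposable $X\in \T$ with $\Hom(G[m],X)\ne0$ and $\Hom(X,G)\ne0$.
\end{cor}
\begin{proof}
Suppose $\T$ is the derived category of a hereditary category. Then the distance between two degrees in which an indecomposable object has cohomology is bounded. Applied to the truncations of the minimal projective resolutions of the simple modules, which are indecomposable, this shows that $A$ has finite global dimension. Then $\T=D^b(A)$, contrary to the assumption. So there is a path $X_0,\dots,X_t$ from $G[1]$ to $G$.

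We show by induction on $i$ that there are $m\ge0$ and an indecomposable $M$ with non-zero maps $X_0[m]\to M$ and $M\to X_i$. This is clear for $i=0$ and for a step $X_i=X_{i-1}[1]$. If $\Hom(X_{i-1},X_i)\ne0$, form $\cA$ and $\cB$ for the pair $X_0,X_i$. The object $M$ found for $i-1$ lies in $\cA$ and has a non-zero map to $X_{i-1}\in\cB$. By \ref{shorten} some object lies in both classes, and a shift of it is as required.
\end{proof}

\section{Orthogonal families of tubes}
In this section $\G$ is an orthogonal family of tubes. Let $\cS$ be the thick subcategory of $\T$ generated by the $G_\lambda$, and let $\Tb:=\T/\cS$. We will construct a second family from cones of morphisms in $\Tb$.

\begin{lemma}\label{faithful}
(1) The objects of $\cS$ are the direct sums of shifts of the $G_{\lambda,r}$. We have $\End(G_{\lambda,r})=R/(t-\lambda)^r$ and $V(G_{\lambda,r})\cong (R/(t-\lambda)^r)[-1]$.

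(2) For $S\in\cS$ and $X\in\T$, the functor $V$ is bijective on $\Hom(X,S)$ and on $\Hom(S,X)$.
\end{lemma}
\begin{proof}
By \ref{torsion} the functor $\G\otimes_R-$ induces isomorphisms on all extension groups between simple $R$-modules. So it is fully faithful on complexes with cohomology of finite length. Together with \ref{torsion} this gives (1).

For (2) it suffices to treat the shifts of $S=G_\lambda$. A map $v:X\to G_\lambda$ is the image of the identity under $H^0(V(v)\otimes R/(t-\lambda))$, so $V$ is injective on $\Hom(X,G_\lambda)$. For $0\neq w:G_\lambda[-1]\to X$ there is, by \ref{duality}, a map $v:X\to G_\lambda$ with $vw\ne0$. Then $V(vw)\ne0$, so $V(w)\neq0$. Finally, these two spaces and their targets under $V$ all have the dimension of $H^0(V(X)\otimes R/(t-\lambda))$.
\end{proof}

The functors $\rho^j$ vanish on $\cS$, so they are defined on $\Tb$. For a morphism $\gamma$ of $\Tb$ we call the induced graded map $\sigma(\gamma):=\rho^*(\gamma)$ its \emph{symbol}.

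Fix an indecomposable $X\notin\cS$. By \ref{torsion}, $H^*V(X)$ is a free $R$-module. A graded endomorphism of $\rho^*(X)$ is called \emph{regular} if it preserves $H^*V(X)$. Let $e_j$ be the projection of $\rho^*(X)$ onto $\rho^j(X)$. We put
\[\Lambda:=\End_{\Tb}(X),\qquad I^i:=\{\gamma\in\Hom_{\Tb}(X,X[i])\mid\sigma(\gamma)=0\}.\]

\begin{lemma}\label{regular}
A morphism $\gamma:X\to X[i]$ in $\Tb$ with regular symbol comes from $\T$. In particular the $I^i$ are finite-dimensional.
\end{lemma}
\begin{proof}
Write $\gamma=uq^{-1}$, with a triangle $S[-1]\stackrel{\partial}\to X'\stackrel{q}\to X\to S$ and $S\in\cS$. We may assume that $X'$ has no summand in $\cS$, so that $H^*V(X')$ is free. Regularity then means that $V(u)$ factors through $V(q)$. Hence $V(u\partial)=0$, and $u\partial=0$ by \ref{faithful}. So $u$ factors through $q$.
\end{proof}

The symbols also have poles of bounded order at the points missing from $U$.

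\begin{lemma}\label{poles}
Let $O\subset K$ be the local ring of a point of $\mathbb P^1\setminus U$, with uniformizer $\varpi$. There are a graded $O$-lattice in $\rho^*(X)$ and an integer $c$ such that $\varpi^c\sigma(\gamma)$ preserves the lattice for all $\gamma\in\Lambda$.
\end{lemma}
\begin{proof}
Rescaling the terms of $\G\otimes_RK$ by powers of $\varpi$, we find a complex $Z$ with terms $Q^i\otimes O$ and $Z\otimes_OK\cong\G\otimes_RK$. Let $B$ be the complex of $A\otimes R\otimes O$-linear maps from $\G\otimes O$ to $R\otimes Z$. It is perfect over $R\otimes O$, and $B\otimes_RR/(t-\lambda)^r$ computes $\Hom^*(G_{\lambda,r},Z)$.

As $\G$ is orthogonal, the support of $B$ lies in the union of the locus $\varpi=0$ and the diagonal, which is the closed subset defined by the multiplication map $R\otimes O\to K$. This map is onto because $R\not\subset O$. So the diagonal is $\Spec K$, and it meets neither the locus $\varpi=0$ nor any locus $t\otimes 1=\lambda$. Hence $B\cong B'\oplus B''$, where $B'\otimes_RR/(t-\lambda)^r$ is always acyclic and some power $\varpi^c$ acts as zero on $B''$. Thus $\varpi^c$ annihilates $\Hom^*(S,Z)$ for every $S\in\cS$.

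Take as lattice the image of $\Hom^*(X,Z)$ in $\rho^*(X)$. If $\gamma=uq^{-1}$ with $q:X'\to X$, then $\varpi^c$ annihilates the cokernel of $\Hom^*(X,Z)\to\Hom^*(X',Z)$. The claim follows.
\end{proof}

\begin{lemma}\label{central}
If $\rho^j(X)\ne0$, there is an element $z_j\in\Lambda$ that annihilates $I^0$ and $I^1$ on both sides and has symbol $g_je_j$ with $0\ne g_j\in K$.
\end{lemma}
\begin{proof}
Let $D\subset U$ be finite and $W:=H^jV(X)$. Let $W(D)\subset\rho^j(X)$ be the module obtained from $W$ by allowing simple poles along $D$. By \ref{faithful} there is a map $X\to S$, with $S\in\cS$, which $V$ takes to the boundary map
\[(W(D)/W)[-j-1]\to W[-j]\subset V(X).\]
Form the triangle $S[-1]\stackrel\partial\to X'\stackrel q\to X\to S$. Then $V(X')$ is obtained from $V(X)$ by replacing $W$ with $W(D)$.

Let $g$ be a rational function on $\mathbb P^1$ with at most simple poles, all lying in $D$. It defines a map $ge_j:V(X)\to V(X')$. By \ref{faithful} we have $V(\partial)\circ ge_j=V(w)$ for a unique $w:S[-1]\to X$. The obstruction to writing $w=u\partial$ is linear in $g$ and lies in $\Hom^1(X,X)$. If it vanishes, then $\gamma:=uq^{-1}$ has the property that $\sigma(\gamma)-ge_j$ is regular.

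As $D$ is arbitrary, we obtain such a $\gamma$ for all $g$ in an infinite-dimensional space of functions without poles outside $U$. By \ref{poles} the differences $\sigma(\gamma)-ge_j$ are global sections of one fixed vector bundle on $\mathbb P^1$, so they lie in a finite-dimensional space. Therefore $\sigma^{-1}(Ke_j)\subset\Lambda$ is infinite-dimensional. Annihilating the finite-dimensional bimodules $I^0$ and $I^1$ imposes finitely many linear conditions, so we can choose $z_j$ outside $I^0$.
\end{proof}

Assume now that $\rho^j(X)\ne0$ for at least two values of $j$, one of them being $p$. Put
\[x:=z_p^2,\qquad y:=\sum_{j\ne p}z_j^2 .\]
For $\gamma\in\Lambda$ the commutator of $z_j$ and $\gamma$ lies in $I^0$, so $z_j^2$ commutes with $\gamma$. Similarly $z_pz_j\in I^0$ for $j\ne p$. Hence $x$ and $y$ are central in $\Lambda$, they annihilate $I^0$ and $I^1$, and $xy=0$. For $0\ne s\in k$ the element $f:=x^2+sy^2$ has invertible symbol. Choose a triangle in $\Tb$
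\[X\stackrel f\to X\stackrel i\to E_s\stackrel\pi\to X[1].\]
We omit shifts of morphisms from the notation.

\begin{lemma}\label{nonzero}
The map $iy^2\pi:E_s\to E_s[1]$ is non-zero.
\end{lemma}
\begin{proof}
We have $f=f_1f_2$ with $f_1=x+y$ and $f_2=x+sy$. Let $(f_1,i_1,\pi_1)$ and $(f_2,i_2,\pi_2)$ be triangles with cones $C_1$ and $C_2$. The octahedral axiom gives a triangle $C_2\stackrel a\to E_s\stackrel b\to C_1\to C_2[1]$ with
\[ai_2=if_1,\qquad\pi a=\pi_2,\qquad bi=i_1,\qquad\pi_1b=f_2\pi.\]

Suppose $iy^2\pi=0$. Then $y^2\pi=f\beta$ for some $\beta:E_s\to X[1]$. The map $\zeta:=\beta i$ satisfies $f\zeta=0$, so it lies in $I^1$. Hence $\beta ai_2=\zeta f_1=0$, and $\beta a=\gamma\pi_2=\gamma\pi a$ for some $\gamma\in\Lambda$. It follows that $\beta=\gamma\pi+\beta_1b$ for some $\beta_1$, and $\beta_1i_1=\zeta$. From $f_2\zeta=0$ we get $f_2\beta_1=\gamma'\pi_1$ with $\gamma'\in\Lambda$. Therefore
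\[y^2\pi=(f\gamma+f_1\gamma'f_2)\pi,\]
and so $y^2=f\gamma+f_1\gamma'f_2+\gamma''f$ for some $\gamma''\in\Lambda$. As $f_1$ and $f_2$ are central, $y^2=f(\gamma+\gamma'+\gamma'')$.

Consequently $s(\gamma+\gamma'+\gamma'')$ has symbol $1-e_p$. By \ref{regular} this idempotent, which is neither $0$ nor $1$, is the symbol of an element of the local ring $\End_\T(X)$. This is impossible.
\end{proof}

\begin{theo}[orthogonal families]\label{orthogonal}
Let $A$ be derived tame and not derived discrete. If every family of tubes is orthogonal, then $A$ is piecewise hereditary.
\end{theo}
\begin{proof}
By \ref{tubes} there is a family of tubes $\G$. Suppose that $A$ is not piecewise hereditary. By \ref{wide} and \ref{duality} there is an indecomposable $X$ with $\Hom^j(X,G_\lambda)\neq0$ for $j=0$ and for some $j\ge2$. By \ref{faithful} we have $X\notin\cS$. So $H^*V(X)$ is free, and $\rho^*(X)$ is non-zero in two degrees. The construction above therefore applies.

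Write $x^2=u_1q^{-1}$ and $y^2=u_2q^{-1}$ with maps of complexes $u_1,u_2,q:X'\to X$. The cones $E_s$ of $u_1+su_2$ are the fibres of a family $\mathcal E$ with parameter $s$. Let $\delta_s:E_s\to E_s[1]$ be the connecting morphism of the first order deformation given by $\mathcal E$. It is represented by the derivative of the differential, so it equals $\pm iy^2\pi$ in $\Tb$. By \ref{nonzero} it is non-zero in $\Tb$ for $s\ne0$.

\smallskip

We first locate $\delta_s$ in a tube. Over the field $k(s)$ we split off from $\mathcal E$ a summand $C\otimes k(s)$, with $C\in\T$ as large as possible. Over a non-empty open set of parameters, $\mathcal E$ is then the sum of the constant family $C$ and a family with fibres $F_s$. The class $\delta_s$ is the sum of the corresponding classes of the two summands, and the class of the constant family is zero.

A given indecomposable $C'\in\T$ is a summand of only finitely many $F_s$. Indeed, it is a summand exactly when the pairing
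\[\Hom(C',F_s)\times\Hom(F_s,C')\to\End(C')/\rad\End(C')=k\]
is non-zero, and for almost all $s$ this is a specialization of the pairing over $k(s)$, which vanishes.

For almost all $s$ there is thus an indecomposable summand $H$ of $F_s$ whose projection does not annihilate $\delta_s$ in $\Tb$. These objects have bounded length, lie in a fixed range of degrees, and represent infinitely many isomorphism classes. By \ref{tubes} there are a family of tubes $\G'$ over a ring $R'$, an integer $r$ and infinitely many $\kappa$ such that $H=G'_{\kappa,r}$ is a summand of some $E_s$ and
\begin{equation}\label{acts}
\Hom_{\Tb}(X,H)\,y^2\ne0.
\end{equation}
In particular $H\notin\cS$. Since $\rho^*(E_s)=0$, Lemma \ref{torsion} gives $V(H)=0$. So $\Hom(\cS,H)=0$ by \ref{faithful}, and morphisms to $H$ are the same in $\T$ and in $\Tb$. By hypothesis $\G'$ is orthogonal, so $\End(H)=R'/(t-\kappa)^r$.

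\smallskip

We now contradict \eqref{acts}. As $y$ commutes with $f$, there is an endomorphism $\tilde c$ of $E_s$ in $\Tb$ with $\tilde ci=iy$. Let $m:X\to H\subset E_s$ be any map. Then $f\pi m=0$, so $\pi m\in I^1$ and $\pi my=0$. Hence $my=i\gamma$ for some $\gamma\in\Lambda$. This gives
\[\tilde cmy=i\gamma y=my^2,\qquad s\,my^3=myf=if\gamma=0.\]
Let $c\in\End(H)$ be the component of $\tilde c$ on $H$. Then $cmy=my^2$ and $c^2my=0$ for all $m$. By \eqref{acts}, $c$ is not invertible, so it is divisible by $t-\kappa$. Therefore the image of
\[u_2^*:\Hom(X,H)\to\Hom(X',H)\]
lies in $(t-\kappa)\Hom(X',H)$.

Let $V'$ be the functor attached to $\G'$. For almost all $\kappa$, the map $u_2^*$ is the reduction modulo $(t-\kappa)^r$ of the map that $u_2$ induces between the torsion-free quotients of $H^0V'(X)$ and $H^0V'(X')$. This map of free $R'$-modules is divisible by $t-\kappa$ for infinitely many $\kappa$, so it is zero. Hence $u_2^*=0$ for almost all $\kappa$, which contradicts \eqref{acts}.
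\end{proof}

\section{Derived categories of polynomial growth}
We turn to families of tubes that are not orthogonal. A \emph{series} is an infinite set of pairwise non-isomorphic indecomposable objects of $\T$ that have bounded length and lie in a fixed finite range of degrees. By \ref{extension}, the extensions by a fixed set $\cL$ of almost all members of a series again form a series.

\begin{lemma}\label{negative}
Let $A$ be derived tame. If there is a non-orthogonal family of tubes, then there is one with $n(\G)\ge2$.
\end{lemma}
\begin{proof}
Suppose $n(\G)=1$. Then $h^0\ne0$, and $\Hom^j(G_\lambda,G_\kappa)=0$ for $j<0$ and all $\lambda,\kappa$.

We claim that for $\lambda\ne\kappa$ there is a non-zero $c:G_\lambda\to G_\kappa$ with $c\circ\Hom(G_\kappa,G_\lambda)=0$. By \ref{torsion} the spaces $\Hom(G_\lambda,G_\kappa)$ and $\End(G_\kappa)$ form vector bundles on the complement of the diagonal in $U\times U$. So the pairs $(\lambda,\kappa)$ for which the claim holds form a closed subset. If the claim failed for both $(\lambda,\kappa)$ and $(\kappa,\lambda)$, there would be arbitrarily long non-zero composites in the radical of $\End(G_\lambda\oplus G_\kappa)$. The complement of the diagonal is irreducible, so the claim holds for all pairs. Multiplying $c$ on the left, we may also assume that $\rad\End(G_\kappa)\circ c=0$.

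Fix $\kappa$. Let $X_1$ be the extension of $G_\lambda$ by $\{G_\kappa[1]\}$, and $X_2$ the extension of $X_1$ by $\{G_\kappa[2]\}$. We have triangles
\[G_\kappa^a\stackrel{u_1}\to G_\lambda\to X_1\to G_\kappa^a[1],\qquad G_\kappa^b[1]\stackrel{u_2}\to X_1\to X_2\to G_\kappa^b[2].\]
Here $a\ge1$. The map $\Hom(G_\kappa,G_\kappa^a)\to\Hom(G_\kappa,G_\lambda)$ has a kernel because $a(h^0+1)>h^0$, and hence $b\ge1$. The composite $v:G_\kappa^b\to X_1[-1]\to G_\kappa^a$ satisfies $u_1v=0$, so its entries are radical by the minimality of $u_1$.

Let $c':=(c,0,\dots,0):G_\lambda\to G_\kappa^b$. Then $vc'=0$. Since $\Hom^{-1}(G_\lambda,G_\lambda)=0$, also $u_2[-1]\circ c'=0$. So $c'$ lifts to a non-zero map $\tilde c:G_\lambda\to X_2[-2]$. For $i\ge0$ we have $\Hom(G_\kappa[i],X_1[-2])=0$, so $\Hom(G_\kappa[i],X_2[-2])$ embeds in $\Hom(G_\kappa[i],G_\kappa^b)$. For $i=0$ this shows that $\tilde cu_1=0$, so $\tilde c$ extends to $X_1$. For $i=1$ it shows that $\tilde c$ extends further to $X_2$. Thus $\Hom^{-2}(X_2,X_2)\ne0$.

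As $\lambda$ varies, almost all of the $X_2$ form a series. By \ref{tubes} one of them is a shift of an object $G'_{\lambda',r}$ in a family of tubes $\G'$. Then $\Hom^{-2}(G'_{\lambda'},G'_{\lambda'})\ne0$, and $n(\G')\ge3$ by \ref{torsion}.
\end{proof}

\begin{theo}[non-orthogonal families]\label{growth}
Let $\G$ be a non-orthogonal family of tubes with $n(\G)\ge2$. Then there are series whose members have arbitrarily large width, and $\mu_A$ is not bounded by any polynomial.
\end{theo}
\begin{proof}
Put $n:=n(\G)$ and fix $\kappa\in U$. Let $\mathcal X$ be a series with $\rho^j(X)\ne0$ for all $X\in\mathcal X$, and let $L:=G_{\kappa,r}[j]$. Then $\Hom(X,L)\ne0$. By \ref{duality} the extension by $\{L\}$ is given by a triangle $X\to X^+\to L^a\to X[1]$ with $a\ge1$. We obtain exact sequences
\[\rho^{i-1}(X)\to\rho^i(L^a)\to\rho^i(X^+)\to\rho^i(X)\to\rho^{i+1}(L^a),\]
where $\rho^i(L)$ has dimension $rh^{i-j}$. The dimensions of the $\rho^i(X)$ are bounded on $\mathcal X$. So for large $r$ we have $\rho^i(X^+)\ne0$ for $i=j+n$ and for $i=j+1-n$. Moreover $\rho^i(X^+)\to\rho^i(X)$ is onto for $i\le j-n-1$.

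Start with the series of the $G_\lambda$ and apply this construction for $j=n,2n,\dots,mn$ in turn. The step with $j=(e+1)n$ makes $\rho^{en+1}$ non-zero. Since $n\ge2$, the later steps preserve this. We arrive at a series on which $\rho^{en+1}$ is non-zero for all $0\le e<m$.

\smallskip

Now fix $N$. By the above there are a series $\mathcal X$ and integers $j_1,\dots,j_N$ such that $\rho^{j_i}(X)\ne0$ for all $X\in\mathcal X$ and all $i$, and such that the complexes $\G[j_i]$ occupy pairwise disjoint intervals of degrees $J_i$. Each $X\in \mathcal X$ has a non-zero term in each $J_i$, so its width is at least $N-1$. This proves the first statement. Below, ``bounded'' refers to bounds that depend only on $\G$, $\mathcal X$ and the $j_i$.

For positive integers $r_1,\dots,r_N$ let $L_i:=G_{\kappa,r_i}[j_i]$, and extend $\mathcal X$ by $\cL=\{L_1,\dots,L_N\}$. There are no maps between different $L_i$, so we get triangles
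\[X\to X^+\to\bigoplus_{i=1}^NL_i^{a_i}\to X[1]\]
with all $a_i\ge1$. The $a_i$ are bounded independently of the $r_i$. Indeed, $a_i$ is at most the number of generators of $\Hom(L_i[-1],X)$ over $R/(t-\kappa)^{r_i}$. This module is a subquotient of the module of graded maps from $L_i[-1]$ to $X$, which is free of bounded rank.

Hence there is a constant $C$ with $l(X^+)\le Cd$ whenever all $r_i\le d$. Furthermore, the total dimension of the cohomology of $X^+$ in the degrees $J_i$ differs from $a_ir_i\dim H^*(G_\kappa)$ by a bounded amount. So the vector $(\dim H^q(X^+))_{q\in\Z}$ determines $(r_1,\dots,r_N)$ up to a bounded number of possibilities. All these vectors are supported in one finite range of degrees, so the same is true if the vector is only known up to shift.

For each of the $d^N$ tuples with entries at most $d$, choose a vector that is attained by infinitely many of the indecomposable objects $X^+$. Almost all fibres of any one family have the same vector. Therefore $\mu_A(Cd)\ge\varepsilon d^N$ for all $d$, with a constant $\varepsilon>0$. As $N$ was arbitrary, the theorem follows.
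\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $A$ be derived tame and not derived discrete. The following are equivalent:

(1) The algebra $A$ is derived equivalent to a hereditary algebra of Euclidean type or to a tubular canonical algebra.

(2) The category $D^b(A)$ has polynomial growth.

(3) The indecomposable homogeneous complexes have bounded width.

(4) Every indecomposable homogeneous complex $X$ satisfies $\Hom^j(X,X)=0$ for $j<0$.

(5) Every family of tubes is orthogonal.
\end{theo}
\begin{proof}
(1) $\Longrightarrow$ (2), (3), (4)

These implications are known from the description of the derived categories in \cite{H1,HR,R}. Every indecomposable complex is a shift of an object of a hereditary category, which gives (3) and (4). In each length, almost all indecomposable complexes lie in homogeneous tubes, and their classes lie in the radical of the Euler form. Up to shift, each such class accounts for at most one family. The radical has rank one or two, and the class of a complex is bounded linearly by its length. So $\mu_A(d)=O(d^2)$.

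\smallskip

Each of (2), (3), (4) $\Longrightarrow$ (5)

If (5) fails, there is a family of tubes with $n=n(\G)\ge2$ by \ref{negative}. Then $\Hom^{1-n}(G_\lambda,G_\lambda)\ne0$, so (4) fails. By \ref{growth}, (2) fails. Almost all members of a series are homogeneous by \ref{tubes}, so \ref{growth} also shows that (3) fails.

\smallskip

(5) $\Longrightarrow$ (1)

By \ref{orthogonal}, $A$ is piecewise hereditary. By Happel's theorem \cite{H3} it is derived equivalent to a hereditary or a canonical algebra. The wild types are not derived tame and the Dynkin types are derived discrete. Domestic canonical algebras are derived equivalent to Euclidean quivers. Only the algebras in (1) remain.
\end{proof}

A Euclidean quiver has a domestic derived category. A tubular algebra does not, since it has infinitely many tubular families \cite{R}. Combining \ref{main} with the known Auslander-Reiten quivers in these two cases \cite{H1,HR} gives the classification.

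\begin{theo}\label{classification}
For an indecomposable finite-dimensional algebra $A$ over an algebraically closed field, $D^b(A)$ has polynomial growth if and only if one of the following holds.

(a) The algebra $A$ is derived discrete.

(b) The algebra $A$ is derived equivalent to $kQ$ for a Euclidean quiver $Q$. Up to shift, the Auslander-Reiten quiver then consists of one component $\Z[Q]$ and one $\mathbb P^1$-family of tubes.

(c) The algebra $A$ is derived equivalent to a tubular canonical algebra. Up to shift, the Auslander-Reiten quiver then consists of $\mathbb P^1$-families of tubes indexed by $\mathbb Q\cup\{\infty\}$.

The category $D^b(A)$ is domestic precisely in the cases (a) and (b).
\end{theo}

The algebras in (a) are listed in \cite{V} and their Auslander-Reiten quivers are given in \cite{BGS}. They include the derived categories of finite type, described in \cite[4.14, 4.15]{S}. So the Auslander-Reiten quiver is now known for every derived category of polynomial growth.

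\end{document}
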